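\documentclass[12pt,oneside,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{axiom}[equation]{Axiom}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof of the axiomatization of reorderable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{endomorphism ring, infinite summation, left reorderability, summation by parts}
\subjclass[2020]{Primary 08A65, Secondary 16S50}

\begin{abstract}
Nielsen showed that one law for interchanging infinite sums, under three mild side conditions, turns a multiplicative monoid into a ring and implies eighteen other summation axioms. A shorter, self-contained proof of this theorem is given. The law is first specialized to graphs of functions, which yields one rule for factoring sums and one for expanding them. A single summation by parts then shows that $(-1)^2=1$, before addition is known to be total or associative. The axioms are read off from these facts.
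\end{abstract}

\maketitle

\section{Introduction}

In an endomorphism ring, a family can be added whenever each element of the module is killed by almost all of its members. Such sums can be regrouped, multiplied out, and interchanged, and it is natural to ask how few of these manipulations must be postulated. Algebraic treatments of infinite sums include those of Katz and Straus \cite{KatzStraus}, the $\Sigma$-monoids studied in \cite{AndresMHeunen}, and the summability spaces of \cite{BKKPS}. Nielsen \cite[Theorem 10.5]{Nielsen} gave a particularly economical answer. He isolated one law, \emph{left reorderability}, which he relates to unpublished work of Corner. He proved that, under mild side conditions, it implies the ring axioms and all eighteen of his other summation axioms.

The purpose of this note is to simplify the proof of that theorem. The original argument, which is the only one known to us, returns to left reorderability fourteen times, with new data each time. It also draws on two earlier results \cite[Theorem 4.7 and Proposition 5.3]{Nielsen}. The argument here quotes no results and applies left reorderability four times. The first application handles singletons. The next two, also in Section \ref{Section:Functions}, give reusable rules for factoring and for expanding a sum along a function. The fourth, in Section \ref{Section:Splitting}, concerns the one real obstacle, which is that $1+1$ is not known to exist. It is a summation by parts with two terms, and it replaces the comparison of two three-term sums in the original. After that, a family is summable exactly when both halves of it are, and the axioms follow by inspection in Section \ref{Section:Axioms}.

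Several ingredients are borrowed. The argument for singletons, the grouping law obtained from coefficients equal to $1$, the reduction to $(-1)^2=1$, and the use of the pair $(1,1)$ to join two sums all come from \cite{Nielsen}. The expanding rule is essentially \cite[Corollary 10.7]{Nielsen}, where it appears after the theorem. Summation by parts goes back to Abel, and an infinite version is used for a different purpose in \cite[Proposition 10.9]{Nielsen}. Grouping along a function is a standard device (see, for instance, \cite[Section 3]{EhrhardWalch}), and versions of the splitting property occur as axioms in \cite{AndresMHeunen} and \cite{BKKPS}. What is new is the two-term computation, together with an order of deduction that removes the repeated verifications.

\section{Definitions and axioms}\label{Section:Definitions}

We begin by recalling the setting of \cite{Nielsen}.

\begin{definition}
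A \emph{summation system} on a set $X$ is a partial function $\Sigma$ that takes families $\underline{a}=(a_i)_{i\in I}\in X^I$, over arbitrary index sets $I$, to elements of $X$. The families in its domain are called \emph{summable}. We write $\Sigma\underline{a}$ or $\sum_{i\in I}a_i$ for the value.
\end{definition}

Tuples are indexed by $\{0,1,\ldots,n-1\}$. The \emph{induced addition} is the partial operation $x+y:=\Sigma(x,y)$, and $0:=\Sigma()$ denotes the sum of the empty family. Whenever an equation is stated as a conclusion, the existence of every sum in it is part of that conclusion.

Now let $(X,\cdot,1)$ be a monoid. The central axiom is \cite[Axiom 10.3]{Nielsen}. It is phrased there using the map $k\mapsto\{i : k\sim i\}$ in place of the relation $\sim$.

\begin{axiom}[\bf Left reorderability\rm]\label{Axiom:Reorder}
Let $(a_i)_{i\in I}$ be summable, let $(r_k)_{k\in K}$ be any family, and let $\sim$ be a relation from $K$ to $I$. If $\sum_{k\,:\,k\sim i}r_k$ exists for every $i\in I$, then
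\begin{equation}\label{Eq:Reorder}
\sum_{i\in I}\Bigl(\,\sum_{k\,:\,k\sim i}r_k\Bigr)a_i=\sum_{k\in K}r_k\Bigl(\,\sum_{i\,:\,k\sim i}a_i\Bigr).
\end{equation}
\end{axiom}

The other eighteen axioms are listed next, with their names and numbers from \cite{Nielsen}. In this list, $\underline{a}=(a_i)_{i\in I}$ and $\underline{b}=(b_j)_{j\in J}$ are arbitrary summable families.

\begin{itemize}
\item[(A1)] \emph{Singletons sum simply} (3.6). A family with one index sums to its only member.
\item[(A2)] \emph{Empty sum existence} (3.1). The empty family is summable.
\item[(A3)] \emph{Monoid merger} (4.6). If $I$ is the disjoint union of possibly empty sets $I_k$, for $k\in K$, then $\Sigma\underline{a}=\sum_{k\in K}\sum_{i\in I_k}a_i$.
\item[(A4)] \emph{Insertive associativity} (4.4). This is (A3) for a partition of $I$, with each block serving as its own index.
\item[(A5)] \emph{Ordinal insertive associativity} (6.10). This is (A3) for a partition of a set of ordinals into intervals, with each interval indexed by one of its elements.
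\item[(A6)] \emph{Reindexing invariance} (2.5). For a bijection $\varphi\colon K\to I$, we have $\sum_{k\in K}a_{\varphi(k)}=\Sigma\underline{a}$.
\item[(A7)] \emph{Ordinal reindexing invariance} (6.2). This is (A6) for order isomorphisms between sets of ordinals.
\item[(A8)] \emph{Subfamilies remain summable} (2.6). Every subfamily of $\underline{a}$ is summable.
\item[(A9)] \emph{Initial summability} (6.4). This is (A8) for initial segments of a set of ordinals.
\item[(A10)] \emph{Zero means nothing} (3.3). Inserting or deleting any set of entries equal to $0$ changes neither the summability of a family nor its sum.
\item[(A11)] \emph{Additive extension closure} (4.13). Adjoining $x\in X$ to $\underline{a}$, at any new index, gives a family with sum $\Sigma\underline{a}+x$.
\item[(A12)] \emph{Finite-totality} (3.7). Every finite family is summable.
\item[(A13)] \emph{Prefix associativity} (4.1). If $I=\N$, then $\Sigma\underline{a}=a_0+\sum_{i\in\N}a_{i+1}$.
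\item[(A14)] \emph{Postfix associativity} (6.8). If $I$ is a set of ordinals with greatest element $m$, then $\Sigma\underline{a}=\bigl(\sum_{i\neq m}a_i\bigr)+a_m$.
\item[(A15)] \emph{Addition functoriality} (5.1). We have $\sum_{k\in I\cup J}(a_k+b_k)=\Sigma\underline{a}+\Sigma\underline{b}$, where missing entries are read as $0$.
\item[(A16)] \emph{Negation functoriality} (5.2). We have $\sum_{i\in I}(-a_i)=-\Sigma\underline{a}$.
\item[(A17)] \emph{Infinite distributivity} (9.1). We have $\sum_{(i,j)\in I\times J}a_ib_j=(\Sigma\underline{a})(\Sigma\underline{b})$.
\item[(A18)] \emph{Left multiple summable} (10.1). The family $(r_ia_i)_{i\in I}$ is summable for all $r_i\in X$.
\end{itemize}

Here is the theorem. The element called $-1$ in \cite{Nielsen} is called $e$ here, so that the notation suggests no properties that have yet to be proved.

\begin{thm}[{Nielsen \cite[Theorem 10.5]{Nielsen}}]\label{Thm:Main}
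Let $(X,\cdot,1)$ be a monoid with a summation system $\Sigma$. Assume that
\begin{itemize}
\item[\textup{(1)}] left reorderability holds,
\item[\textup{(2)}] each element of $X$ is the sum of some family,
\item[\textup{(3)}] each family with one index and with member $1$ has sum $1$, and
\item[\textup{(4)}] the empty sum $0$ exists, and $1+e=0$ for some $e\in X$.
\end{itemize}
Then $(X,+,\cdot)$ is a ring, and \textup{(A1)--(A18)} all hold.
\end{thm}

Hypotheses (1)--(4) are in force for the rest of the paper.

\section{Reordering along functions}\label{Section:Functions}

When $\sim$ is the graph of a function, the inner sums on one side of \eqref{Eq:Reorder} have a single term. The function can point in either direction, and so there are two rules.

\begin{lemma}\label{Lemma:Rules}
Singletons sum simply. Moreover, let $(a_i)_{i\in I}$ be summable, and let $(r_k)_{k\in K}$ be any family of coefficients. For each function $f\colon I\to K$ we have the \emph{factoring rule}
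\begin{equation}\label{Eq:Factor}
\sum_{i\in I}r_{f(i)}a_i=\sum_{k\in K}r_k\Bigl(\,\sum_{f(i)=k}a_i\Bigr).
\end{equation}
For each function $g\colon K\to I$ such that all the sums $\sum_{g(k)=i}r_k$ exist, we have the \emph{expanding rule}
\begin{equation}\label{Eq:Expand}
\sum_{i\in I}\Bigl(\,\sum_{g(k)=i}r_k\Bigr)a_i=\sum_{k\in K}r_ka_{g(k)}.
\end{equation}
\end{lemma}
\begin{proof}
By (2), any $x\in X$ is the sum of some family. Apply \eqref{Eq:Reorder} to that family, with a single coefficient $1$ whose index $k$ is related to every index of the family. By (3), the left side is $x$. The right side is the sum of the family $(x)$ indexed by $\{k\}$. As $k$ is arbitrary, singletons sum simply.

The two rules are now \eqref{Eq:Reorder} for the relations $k=f(i)$ and $g(k)=i$, respectively.
\end{proof}

Two special cases will be used repeatedly. In both, $\underline{a}\in X^I$ is summable. First, factoring with all coefficients equal to $1$ allows \emph{grouping} along any $f\colon I\to K$:
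\begin{equation}\label{Eq:Group}
\Sigma\underline{a}=\sum_{k\in K}\ \sum_{f(i)=k}a_i.
\end{equation}
If $f$ is injective, then each inner sum is a singleton or is empty. Thus, a summable family may be reindexed, or padded with zeros, without changing its sum. In particular, $x+0=x=0+x$ for each $x\in X$.

Second, take the functions to be constant. Factoring $\underline{a}$ with the one coefficient $x$, and expanding the singleton $(x)$ with the coefficients $\underline{a}$, give
\begin{equation}\label{Eq:Scalar}
\sum_{i\in I}xa_i=x(\Sigma\underline{a})\qquad\text{and}\qquad \sum_{i\in I}a_ix=(\Sigma\underline{a})x.
\end{equation}
For the families $()$ and $(1,e)$, the second equation yields $0x=0$ and $x+ex=0x=0$.

\section{Splitting sums}\label{Section:Splitting}

Grouping inserts parentheses. In order to remove them, we need one particular summable family.

\begin{lemma}\label{Lemma:OneOne}
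We have $e^2=1$, and the pair $(1,1)$ is summable.
\end{lemma}
\begin{proof}
In \eqref{Eq:Reorder}, let both families be $(1,e)$, and let $\sim$ be the relation $\leq$ on $\{0,1\}$. The inner sums on the left are $1$ and $1+e=0$, so the axiom applies. The inner sums on the right are $1+e=0$ and $e$. Therefore
\[
1\cdot 1+0\cdot e=1\cdot 0+e\cdot e,
\]
which says that $1=e^2$. Factoring the same two families along the identity map shows that $(1\cdot 1,e\cdot e)=(1,1)$ is summable.
\end{proof}

\begin{lemma}[Splitting]\label{Lemma:Split}
Let $I$ be the disjoint union of $I_0$ and $I_1$. A family $\underline{a}\in X^I$ is summable if and only if its restrictions to $I_0$ and $I_1$ are summable, and then
\[
\Sigma\underline{a}=\sum_{i\in I_0}a_i+\sum_{i\in I_1}a_i.
\]
\end{lemma}
\begin{proof}
Let $\chi\colon I\to\{0,1\}$ be the function with fibers $I_0$ and $I_1$. If $\underline{a}$ is summable, group it along $\chi$. If the two restrictions are summable, expand $(1,1)$ along $\chi$ with the coefficients $\underline{a}$. Either way, the result is the displayed equation, with all of its sums defined.
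\end{proof}

\section{Recovering the axioms}\label{Section:Axioms}

It remains to match each assertion of the theorem with one of the formulas above.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
{\bf (A1)--(A7)}: Lemma \ref{Lemma:Rules} contains (A1), and hypothesis (4) contains (A2). Axiom (A3) is \eqref{Eq:Group} for the function with fibers $I_k$, and (A6) is \eqref{Eq:Group} for $\varphi^{-1}$. Axioms (A4), (A5), and (A7) are special cases of these two.

{\bf (A8)--(A14)}: Splitting gives (A8), and hence (A9). Together with padding by zeros, (A8) gives (A10). Splitting off one index gives (A11) and (A14), and after reindexing the tail it gives (A13). Induction from the empty family, using (A11), gives (A12).

{\bf Ring axioms}: Addition is total by (A12) and commutative by (A6). Splitting the summable triple $(x,y,z)$ in two ways, and reindexing, gives $(x+y)+z=x+(y+z)$. We have seen that $0$ is neutral and that $ex$ is an additive inverse of $x$. The two distributive laws are \eqref{Eq:Scalar} for pairs.

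{\bf (A15)}: Place $\underline{a}$ on $I\times\{0\}$ and $\underline{b}$ on $J\times\{1\}$. By reindexing and splitting, the combined family has sum $\Sigma\underline{a}+\Sigma\underline{b}$. Now group along the projection to $I\cup J$; the fiber over $k$ has sum $a_k+b_k$.

{\bf (A16)}: This is the first equation of \eqref{Eq:Scalar} with $x=e$.

{\bf (A17)}: Expand $\underline{b}$ along the projection $I\times J\to J$, with coefficients $r_{(i,j)}=a_i$. On each fiber the coefficients are a reindexing of $\underline{a}$, so \eqref{Eq:Expand} and \eqref{Eq:Scalar} give
\[
\sum_{(i,j)\in I\times J}a_ib_j=\sum_{j\in J}(\Sigma\underline{a})b_j=(\Sigma\underline{a})(\Sigma\underline{b}).
\]

{\bf (A18)}: This is the existence of the left side of \eqref{Eq:Factor} when $f$ is the identity map.
\end{proof}

The element $e$ served only to produce the summable pair $(1,1)$ and to supply negatives. Suppose that hypothesis (4) is replaced by the summability of $(1,1)$. The empty sum still exists, by grouping along a function that is not surjective. The same proof then shows that $X$ is a semiring satisfying every listed axiom other than (A16).

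\begin{thebibliography}{9}

\bibitem{AndresMHeunen}
Pablo Andr\'es-Mart\'inez and Chris Heunen, \emph{Categories of sets with infinite addition}, arXiv:2308.15183.

\bibitem{BKKPS}
Vincent Bagayoko, Lothar Sebastian Krapp, Salma Kuhlmann, Daniel Panazzolo, and Michele Serra, \emph{Automorphisms and derivations on algebras endowed with formal infinite sums}, arXiv:2403.05827.

\bibitem{EhrhardWalch}
Thomas Ehrhard and Aymeric Walch, \emph{Coherent differentiation with a monoid of degrees: derivatives, Taylor expansion, finite differences\ldots}, arXiv:2610.29874.

\bibitem{KatzStraus}
Paul Katz and Ernst G. Straus, \emph{Infinite sums in algebraic structures}, Pacific J. Math. \textbf{15} (1965), no.~1, 181--190.

\bibitem{Nielsen}
Pace P. Nielsen, \emph{Algebraization of infinite summation}, arXiv:2508.14290.

\end{thebibliography}

\end{document}
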